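# Competition Removes Moment Ambiguity Exponentially Fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has one item and $n$ bidders. She knows only the mean $\mu$ and a bound $\sigma^2$ on the variance of each bidder's value. We prove that the best revenue she can guarantee is
$$\mu-(1+o(1))\sqrt{2/e}\;\sigma\,e^{-n/2}.$$
If she knows an upper bound $\beta$ on values instead of the variance, it is $\mu-(1+o(1))(\beta-\mu)e^{-n}$. The auctions previously analyzed for these problems approach $\mu$ only polynomially fast. Our guarantee is attained by an explicit dominant-strategy auction under arbitrary correlation. The matching upper bound holds for all Bayesian mechanisms, even when values are i.i.d. and their distribution is revealed to the seller. We also give explicit bounds for every $n\ge3$ and every level of dispersion, treat mean absolute deviation, and determine the rate for finite menus: with $J$ prices per bidder, the mean–variance loss is $\Theta(n^{-J/2})$.

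## 1. Introduction

Selling to one buyer under moment information is well understood. Carrasco et al. [5] found the optimal randomized price. Wang [14] and van Eck, Kleer and van Leeuwaarden [7] found the optimal finite menus. With many bidders, the known solutions optimize over restricted families of auctions. We optimize over all of them.

### 1.1 Model

An *auction* consists of measurable winning probabilities $x_i(v)\ge0$ with $\sum_i x_i(v)\le1$, and expected payments $p_i(v)\ge 0$. Truthful bidding must be a dominant strategy and individually rational at every profile $v$. Bidders are risk neutral. By Myerson's characterization [11], this means that $x_i$ is nondecreasing in $v_i$ and
$$p_i(v)=v_ix_i(v)-\int_0^{v_i}x_i(t,v_{-i})\,dt. \tag{1}$$
Write $T(v)=\sum_ip_i(v)$ for the revenue and $v_{(1)}\ge\dots\ge v_{(n)}$ for the sorted bids. Put
$$\bar v=\frac1n\sum_iv_i,\qquad S^2=\frac1n\sum_i(v_i-\bar v)^2=\frac1{n^2}\sum_{i<j}(v_i-v_j)^2 .$$

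The seller knows that each bidder's value distribution lies in a class $\mathcal F$. We consider two classes.

- The **variance class** consists of the distributions on $[0,\infty)$ with mean $\mu>0$ and variance at most $\sigma^2>0$.
- The **support class** consists of the distributions on $[0,\beta]$ with mean $\mu\in(0,\beta)$.

The problem has three natural values.

- $V_n^{\rm cor}$ is the supremum over auctions of the worst-case expected revenue, over all joint distributions with marginals in $\mathcal F$.
- $V_n^{\rm iid}$ is the same, with the worst case restricted to i.i.d. values.
- $V_n^{\rm B}$ is the infimum over $F\in\mathcal F$ of the optimal revenue for i.i.d. values with *known* distribution $F$. Here all Bayesian incentive compatible, interim individually rational mechanisms are allowed.

Clearly $V_n^{\rm cor}\le V_n^{\rm iid}\le V_n^{\rm B}\le\mu$. We call $\mu$ minus a revenue guarantee its *loss*.

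### 1.2 The best previous results

**Support class, arbitrary correlation.** Koçyiğit, Iyengar, Kuhn and Wiesemann [10] found the best auction that allocates only to a highest bidder. Che [6] found the best "competitive" mechanism, a second-price auction with a random reserve. Its loss is asymptotic to $\mu\ln(\beta/\mu)/n$. Suzdaltsev [12] found the best deterministic auction and asked for the optimal randomized one.

**Support class, i.i.d. values.** Bachrach and Talgam-Cohen [3] solved the case $n=2$. For $n\ge3$ they found the best second-price auction with a random reserve, whose loss is of order $n^{-2}$. They posed the unrestricted problem as their first open question. The successor paper [2] obtains exactly optimal auctions under different information, namely the expected highest or second-highest value.

**Variance class, i.i.d. values.** Suzdaltsev [13] showed that zero is an optimal deterministic reserve in the second-price auction. He also showed that this auction is asymptotically optimal, in the sense that its loss tends to zero. That loss is at least of order $n^{-2}$, by Proposition 5 below.

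### 1.3 New results

Our first theorem involves no distribution. At every bid profile, a truthful auction can collect the average bid up to an exponentially small error.

**Theorem 1.** For every $n\ge3$ there are numbers $A_n\le2.5$ and $B_n\le5$, both equal to $1+O(\sqrt{\ln n/n})$, with the following properties.

(a) For every $\sigma>0$, an auction depending only on $n$ and $\sigma$ satisfies
$$T(v)\ \ge\ \bar v-A_n\sqrt{2/e}\;e^{-n/2}\cdot\frac12\Big(\sigma+\frac{S^2}{\sigma}\Big)\qquad\text{for all }v\in[0,\infty)^n .$$

(b) For every $\beta>0$, an auction depending only on $n$ and $\beta$ satisfies
$$T(v)\ \ge\ \bar v-B_n\,e^{-n}(\beta-\bar v)\qquad\text{for all }v\in[0,\beta]^n .$$

Our main theorem shows that this is optimal, including the leading constants. Define $\ell>1$ by
$$\frac{2e^{\ell-1}-1}{\ell^2}=1+\frac{\sigma^2}{\mu^2}\quad\text{(variance class)},\qquad \frac{e^{\ell-1}}{\ell}=\frac\beta\mu\quad\text{(support class)}. \tag{2}$$
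Both left-hand sides increase strictly from $1$ to $\infty$ on $[1,\infty)$. The number $\pi=\mu/\ell$ is the optimal guarantee with a single buyer [5].

**Theorem 2.** Let $n\ge3$, and let $V_n$ be any of $V_n^{\rm cor}$, $V_n^{\rm iid}$, $V_n^{\rm B}$.

(a) If $n\ge\ell$, then
$$1\le\frac{\mu-V_n}{\sqrt{2/e}\;\sigma e^{-n/2}}\le A_n\quad\text{(variance class)},\qquad 1\le\frac{\mu-V_n}{(\beta-\mu)e^{-n}}\le B_n\quad\text{(support class)}.$$

(b) If $n\le\ell$, then $(n-3)\pi\le V_n\le n\pi$ for both classes.

The same statements hold if the variance is required to equal $\sigma^2$.

So each bidder is worth about as much as a separate monopoly market until the revenue nears $\mu$. From then on the loss decays exponentially. Independence, knowledge of $F$, and Bayesian implementation together cannot improve even the leading constant of the worst-case loss.

The improvement is large in small markets too. The table shows losses for $\mu=\sigma=1$ under arbitrary correlation.

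| $n$ | Second-price auction, at least | Our auction, at most | Every mechanism, at least |
|---|---|---|---|
| 5 | 0.50 | 0.14 | 0.070 |
| 10 | 0.33 | 0.0093 | 0.0057 |
| 20 | 0.22 | 0.000058 | 0.000038 |

For the second-price column, give one random bidder the value $\mu+\sigma\sqrt{n-1}$ and the others $\mu-\sigma/\sqrt{n-1}$. The next column evaluates (8) below with $m=1$. The last is Theorem 2(a).

The result extends to mean absolute deviation (MAD), the other dispersion measure studied in [7].

**Corollary 3.** Let $\mathcal F$ consist of the distributions on $[0,\infty)$ with mean $\mu$ and $\mathbb E|X-\mu|=d\in(0,2\mu)$. Then $V_n^{\rm cor}$ and $V_n^{\rm iid}$ obey the bounds of Theorem 2 for the support class with mean $\mu-d/2$ and upper bound $\mu$. In particular, both equal
$$\mu-\frac d2-(1+o(1))\frac d2\,e^{-n}.$$

Next we ask, as [7] and [14] do for one buyer, how much pricing flexibility is needed. Say that an auction has *menu size $J$* if it treats bidders symmetrically and the following holds. For every $i$ and $v_{-i}$ there are at most $J$ *prices* such that $x_i(\cdot,v_{-i})$ vanishes below all of them and is constant on every interval containing none of them.

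**Theorem 4.** Fix $J\ge1$ and the class $\mathcal F$. Under arbitrary correlation, the optimal loss among auctions of menu size $J$ is $\Theta(n^{-J/2})$ for the variance class and $\Theta(n^{-J})$ for the support class.

With one buyer, the gap to full randomization shrinks like $1/J$ [7]. With many bidders, each additional price gains a power of $n$.

Finally, an exponential rate requires sometimes passing over the highest bidder.

**Proposition 5.** Fix either class. There is $c>0$ such that, for all large $n$, every auction that allocates only to highest bidders has loss at least $c/n^2$, even for i.i.d. values.

### 1.4 The idea

The simplest version of our auction has three steps.

1. Draw $k$ uniformly from $\{1,\dots,n-1\}$. Call $a=v_{(k+1)}$ the *anchor*.
2. Draw a random markup $t$.
3. If $v_{(1)}\ge a+t$, the highest bidder wins. Otherwise, a uniformly random one of the top $k$ bidders wins.

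Payments are given by (1). The anchor alone collects the average of the lowest $n-1$ bids. To reach $\bar v$, the seller needs only a $1/n$ share of the highest bidder's lead. A log-uniform markup collects such a share over a multiplicative range of about $e^n$. A rejected reserve price would forfeit the sale, but after a rejected markup the item still sells at the anchor.

This version is optimal up to a constant factor in the loss. For the sharp constant, we offer markups to the top $m\approx\sqrt{n/\ln n}$ bidders at once. To keep this feasible, each bidder's smallest markup rises with the best competing bid.

Several ingredients have precedents. Lotteries among a random number of top bidders appear in Hartline and Roughgarden [9]. Markups over another bid appear in Fu et al. [8]. Falling back on a lottery when the highest bid misses a threshold is the pooling auction of Anunrojwong, Balseiro and Besbes [1], who also use shifted equal-revenue distributions as worst cases. Our markup densities have the shapes of the single-buyer price densities in [4, 5].

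## 2. The auction

### 2.1 Parameters

The construction uses a function $g$ on $[0,1]$ and a scale $Z(a)$.

- In the **variance version**, $g(u)=u-u^2/2$, and $Z(a)=Z>0$ is a constant chosen later.
- In the **support version**, $g(u)=u$ and $Z(a)=\beta-a$.

In both versions, $0\le g'\le1$ and $u/2\le g(u)\le u$.

Choose an integer $m$ with $1\le m\le n-2$ and a number $\eta\in[0,1/(2m))$. Put
$$\theta=1-2m\eta,\qquad h=\frac1{n-m}\sum_{k=m}^{n-1}\frac1k,\qquad L=\theta n(1-h)>0 .$$
Let $s\in(0,1)$ be the unique solution of
$$\int_s^1\frac{g'(w)}w\,dw=L .$$
Call $(m,\eta)$ *admissible* if $s\le\theta$ and one of the following holds:

- $(m,\eta)=(1,0)$;
- $\eta>0$ and $(m+1)\ln(1/\eta)\le L$.

The pair $(1,0)$ is always admissible, and it gives the auction of Section 1.4. From now on, $(m,\eta)$ is admissible.

### 2.2 Allocation rule

Rank the bidders by bid, breaking ties by index. Draw $k$ uniformly from $\{m,\dots,n-1\}$. The top $k$ bidders form the *pool*, the top $m$ are the *leaders*, and the anchor is $a=v_{(k+1)}$.

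For $i$ in the pool, set
$$u_i=\min\Big\{\frac{v_i-a}{Z(a)},\,1\Big\},\qquad f_i=\max\Big\{s,\ \eta\max_{j\in\text{pool},\,j\ne i}u_j\Big\}.$$
Here $u_i=0$ if $Z(a)=0$, and an empty maximum is $0$. Define
$$y_i=\frac1L\int_{f_i}^{u_i}\frac{g'(w)}w\,dw\quad\text{if $i$ is a leader and }u_i>f_i,$$
and $y_i=0$ otherwise. A pool member $i$ wins with probability
$$x_i=y_i+\frac{1-\sum_jy_j}{k}.$$
Bidders outside the pool do not win. Payments are given by (1).

**Lemma 6.** For each $k$, this rule is an auction that always sells. Its revenue satisfies
$$T_k(v)\ \ge\ v_{(k+1)}+b_k\,\Phi(v_{(k+1)}), \tag{3}$$
where
$$b_k=\frac{1-1/k}{n(1-h)},\qquad \Phi(a)=Z(a)\Big(\sum_{i\text{ leader}}g(u_i)-\frac{ms}\theta\Big).$$
In $\Phi(a)$, the $u_i$ are computed with anchor $a$.

*Proof.* **Feasibility.** We show that $\sum_jy_j\le1$. Label the bidders by rank. Since $f_1\ge s$, we have $y_1\le1$. This suffices if all other $y_i$ vanish.

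Otherwise $m\ge2$, so $\eta>0$, and some $i\ge2$ has $u_i>f_i\ge\eta u_1$. Then $f_1\ge\eta u_2\ge\eta^2u_1$. Since $g'\le1$, this gives $y_1\le2\ln(1/\eta)/L$. Every other leader has $f_i\ge\eta u_1\ge\eta u_i$, so $y_i\le\ln(1/\eta)/L$. The sum is at most $(m+1)\ln(1/\eta)/L\le1$.

Hence the $x_i$ are nonnegative and sum to one.

**Monotonicity.** Fix $v_{-i}$, and let $a$ be the bid of the $k$-th ranked bidder among the others. Bidder $i$ is in the pool exactly when he outranks that bidder. The bids for which this happens form an upper interval with left endpoint $a$. Below this interval, $x_i=0$.

On this interval, the anchor is $a$. The other pool members, their values $u_j$, and $f_i$ do not depend on $v_i$. As $v_i$ rises, $u_i$ weakly rises and $i$ may become a leader, so $y_i$ is nondecreasing. For $j\ne i$, the floor $f_j$ weakly rises and $j$ may cease to be a leader, so $y_j$ is nonincreasing. Both terms in
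$$x_i=\Big(1-\frac1k\Big)y_i+\frac{1-\sum_{j\ne i}y_j}{k} \tag{4}$$
are therefore nonnegative and nondecreasing on the interval. So $x_i$ is nondecreasing in $v_i$.

**Revenue.** Suppress $v_{-i}$. By (1) and (4), a pool member pays
$$p_i=a\,x_i(v_i)+\int_a^{v_i}\big(x_i(v_i)-x_i(t)\big)dt\ \ge\ a\,x_i(v_i)+\Big(1-\frac1k\Big)I_i,$$
where $I_i=\int_a^{v_i}(y_i(v_i)-y_i(t))\,dt\ge0$.

Suppose $i$ is a leader with $u_i>f_i$. For $a<t<v_i$,
$$y_i(v_i)-y_i(t)\ \ge\ \frac1L\int_{f_i}^{u_i}\mathbf 1\{t<a+Z(a)w\}\,\frac{g'(w)}w\,dw .$$
Indeed, equality holds if $i$ is still a leader when bidding $t$, and otherwise $y_i(t)=0$. Since $a+Z(a)u_i\le v_i$, integration over $t$ gives
$$I_i\ \ge\ \frac{Z(a)}L\big(g(u_i)-g(f_i)\big).$$
This bound also holds for a leader with $u_i\le f_i$, because its right side is then nonpositive.

Label the bidders by rank again. We have $g(f_i)\le f_i\le s+\eta u_1\le s+2\eta\, g(u_1)$. Hence
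$$\sum_{i\le m}\big(g(u_i)-g(f_i)\big)\ \ge\ \theta\sum_{i\le m}g(u_i)-ms .$$
Summing the payments, and using $\sum_ix_i=1$ and $L=\theta n(1-h)$, proves (3). ∎

## 3. Proof of Theorem 1

A mixture of auctions is an auction. Its revenue $T$ is the average of $T_k$ over $k=m,\dots,n-1$.

### 3.1 Averaging over the pool size

For a fixed profile, $\Phi(a)$ is nonincreasing on $a\le v_{(m)}$. In the variance version, this holds because $g$ is nondecreasing. In the support version,
$$\Phi(a)=\sum_{i\le m}(v_{(i)}-a)-\frac{ms}\theta(\beta-a),$$
and the claim follows from $s\le\theta$.

Thus both $b_k$ and $\Phi(v_{(k+1)})$ are nondecreasing in $k$. The average of the $b_k$ is $1/n$. Chebyshev's sum inequality states that, for two nondecreasing sequences, the average of the products is at least the product of the averages. With $\bar a=\frac1{n-m}\sum_{j>m}v_{(j)}$, it turns (3) into
$$T(v)\ \ge\ \bar a+\frac1{n(n-m)}\sum_{j>m}\Phi(v_{(j)}). \tag{5}$$
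We also have the identity
$$\bar a+\frac1{n(n-m)}\sum_{i\le m<j}\big(v_{(i)}-v_{(j)}\big)=\bar a+\frac1n\sum_{i\le m}\big(v_{(i)}-\bar a\big)=\bar v. \tag{6}$$
Put
$$\delta=\frac{ms}{\theta(n-m)}.$$

**Support version.** By (5) and (6),
$$T(v)\ \ge\ \bar v-\frac\delta n\sum_{j>m}\big(\beta-v_{(j)}\big)\ \ge\ \bar v-\delta(\beta-\bar v). \tag{7}$$

**Variance version.** For all $t\ge0$, we have $Zg(\min\{t/Z,1\})\ge t-t^2/(2Z)$. Put $Z'=Z(n-m)/n$. Then (5) and (6) give
$$T(v)\ \ge\ \bar v-\delta Z'-\frac{\sum_{i\le m<j}(v_{(i)}-v_{(j)})^2}{2Z\,n(n-m)}\ \ge\ \bar v-\delta Z'-\frac{S^2}{2Z'} .$$
Choose $Z$ so that $Z'=\sigma/\sqrt{2\delta}$. We obtain
$$T(v)\ \ge\ \bar v-\sqrt{2\delta}\cdot\frac12\Big(\sigma+\frac{S^2}\sigma\Big). \tag{8}$$

### 3.2 The constants

Let
$$D=\frac{m\,e^{n-L}}{\theta(n-m)} .$$
In the support version, $s=e^{-L}$, so $\delta=De^{-n}$. In the variance version, $\ln(1/s)-1+s=L$, so $s=e^{-L-1+s}$ and $\delta=De^se^{-n-1}$. Hence (7) and (8) give the inequalities of Theorem 1 with
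$$B_n=D,\qquad A_n=\sqrt{De^s}.$$
In both versions, $s\le e^{-L}$.

**Bounds for every $n\ge3$.** Take $(m,\eta)=(1,0)$, and write $H_j=\sum_{i\le j}1/i$. Then $h=H_{n-1}/(n-1)$ and
$$\ln D=\big(H_{n-1}-\ln(n-1)\big)+\frac{H_{n-1}}{n-1}.$$
Both terms decrease in $n$. So $D\le e^{9/4}/2<4.75$.

Also $L=n(1-h)\ge3/4$. In the variance version this forces $s<1/4$, because $\ln4-3/4<3/4$. Therefore $\sqrt{De^s}<\sqrt{4.75\,e^{1/4}}<2.5$.

**Bounds for large $n$.** Take $m=\lceil\sqrt{n/\ln n}\,\rceil$ and $\eta=n^{-2}$. Since $\sum_{k=m}^{n-1}1/k=\ln(n/m)+O(1/m)$,
$$n-L=\frac{2m}n+\theta nh=\ln\frac nm+O\Big(\frac1m+\frac{m\ln n}n\Big).$$
In particular, $L=n-O(\ln n)$. So the pair is admissible for large $n$, and $s$ is exponentially small. Substituting gives $D=1+O(\sqrt{\ln n/n})$.

For each $n$, use the better of the two choices, among those that are admissible. This proves Theorem 1. ∎

**Remark (integer bids).** Suppose bids lie in $\{0,1,\dots,K\}$ and $H_K\le L=n-nH_{n-1}/(n-1)$. Take $(m,\eta)=(1,0)$ and give the leader
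$$y=\frac1L\sum_{j=1}^K\frac{\mathbf 1\{v_{(1)}\ge a+j\}}{j}\le1 .$$
The proof of Lemma 6 gives (3) with $\Phi(a)=v_{(1)}-a$. Then (5) and (6) give $T(v)\ge\bar v$, with no error term. For example, with 23 bidders and integer bids up to $10^8$, this truthful auction has expected revenue at least the average bid at every profile.

## 4. Proof of Theorem 2

It suffices to bound $V_n^{\rm B}$ from above and $V_n^{\rm cor}$ from below.

### 4.1 Upper bounds

For $\lambda>1$, let $W_\lambda$ be supported on $[1,e^{\lambda-1}]$, with $\Pr(W_\lambda\ge w)=1/w$ on that interval. Then
$$\mathbb EW_\lambda=\lambda,\qquad \mathbb EW_\lambda^2=2e^{\lambda-1}-1.$$
The next lemma is a standard virtual-value calculation [11].

**Lemma 7.** Let values be i.i.d. copies of $\varphi+rW_\lambda$, where $\varphi\ge0$ and $r>0$. Every Bayesian incentive compatible, interim individually rational mechanism earns at most $\varphi+nr$.

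*Proof.* Let $v_0=\varphi+r$ and $v_1=\varphi+re^{\lambda-1}$. The distribution has density $r/(t-\varphi)^2$ on $(v_0,v_1)$ and an atom of mass $r/(v_1-\varphi)$ at $v_1$.

Let $X$ and $P$ be one bidder's interim allocation and payment. The envelope formula and individual rationality give $P(v)\le vX(v)-\int_{v_0}^vX(t)\,dt$. Hence
$$\mathbb E[P(v)-\varphi X(v)]\ \le\ \mathbb E[(v-\varphi)X(v)]-\int_{v_0}^{v_1}\frac{rX(t)}{t-\varphi}\,dt\ =\ rX(v_1)\ \le\ r. \tag{9}$$
Sum over the bidders. Their expected allocations add up to at most one, and $\varphi\ge0$. ∎

**Case $n\ge\ell$, variance class.** Take
$$\lambda=n+2,\qquad r=\frac{\sigma}{\sqrt{2e^{n+1}-1-\lambda^2}},\qquad\varphi=\mu-\lambda r .$$
The mean is $\mu$ and the variance is exactly $\sigma^2$. The condition $\varphi\ge0$ is equivalent to $1+\sigma^2/\mu^2\le(2e^{\lambda-1}-1)/\lambda^2$. This holds by (2), since $\lambda\ge\ell$. Lemma 7 gives
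$$V_n^{\rm B}\le\mu-2r\le\mu-\sqrt{2/e}\;\sigma e^{-n/2}.$$

**Case $n\ge\ell$, support class.** Take $\lambda=n+1$, $r=(\beta-\mu)/(e^n-\lambda)$ and $\varphi=\mu-\lambda r$. The mean is $\mu$ and the largest value is $\beta$. The condition $\varphi\ge0$ is equivalent to $\beta/\mu\le e^{\lambda-1}/\lambda$, which again holds by (2). Lemma 7 gives
$$V_n^{\rm B}\le\mu-r\le\mu-(\beta-\mu)e^{-n}.$$

**Case $n\le\ell$.** By (2), the law of $\pi W_\ell$ lies in $\mathcal F$. For the variance class, its variance is exactly $\sigma^2$. Lemma 7 with $\varphi=0$ gives $V_n^{\rm B}\le n\pi$.

### 4.2 Lower bounds

Under any joint distribution with marginals in $\mathcal F$, we have $\mathbb E\bar v=\mu$. For the variance class, we also have $\mathbb ES^2\le\frac1n\sum_i\mathbb E(v_i-\mu)^2\le\sigma^2$. Taking expectations in Theorem 1 completes part (a).

For part (b), let $N=\lceil\ell\rceil\ge n$. Run the $N$-bidder auction of Theorem 1 with $N-n$ dummy bids equal to zero. If a dummy wins, the seller keeps the item. Dummies pay nothing, by (1). The expected average of the $N$ bids is
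$$\frac{n\mu}N=n\pi\,\frac\ell N\ \ge\ n\pi\Big(1-\frac1N\Big)\ \ge\ (n-1)\pi .$$

For the support class, $\beta=\pi e^{\ell-1}$. The error term is therefore at most $5e^{-N}\beta\le5\pi/e$.

For the variance class, use the auction with parameter $\sigma'=\sqrt{\mu^2+\sigma^2}$. The $N$ bids satisfy $\mathbb ES^2\le\frac1N\sum_i\mathbb Ev_i^2\le\sigma'^2$. By (2), $\sigma'\le\sqrt2\,\pi e^{(\ell-1)/2}$. The expected error is therefore at most $2.5\sqrt{2/e}\,e^{-N/2}\sigma'\le5\pi/e$.

Since $5/e<2$, we get $V_n^{\rm cor}\ge(n-3)\pi$ for both classes. The distributions used in Section 4.1 for the variance class have variance exactly $\sigma^2$, which gives the last sentence of the theorem. ∎

## 5. Proof of Corollary 3

The argument adapts the MAD–support correspondence of [7] to auctions.

For the lower bound, replace each bid by $\min\{v_i,\mu\}$ and run the auction for the support class. The allocation remains monotone. By (1), the payments are those of the truncated profile. Each truncated value lies in $[0,\mu]$ and has mean $\mu-d/2$, so Section 4.2 applies.

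For the upper bound, let $F$ be the distribution of Section 4.1 for the support class with mean $\mu-d/2$ and upper bound $\mu$. It has an atom at $\mu$. Move a small mass $\varepsilon$ from this atom to $M=\mu+d/(2\varepsilon)$. The resulting law $F_\varepsilon$ has mean $\mu$ and MAD $d$.

Fix any auction, and draw the values i.i.d. from $F_\varepsilon$. Split the expected revenue according to the number of values equal to $M$.

- Profiles with no such value contribute at most the expected revenue under $F$, because $T\ge0$.
- Profiles with at least two such values contribute at most $n^2\varepsilon^2M$, which tends to $0$ as $\varepsilon\to0$.
- Profiles in which only bidder $i$ has value $M$ contribute at most $\varepsilon\mu+\varepsilon\,\mathbb E_{v_{-i}\sim F^{n-1}}\,p_i(M,v_{-i})$.

By (1) and monotonicity,
$$\frac{p_i(M,v_{-i})}M=x_i(M,v_{-i})-\frac1M\int_0^Mx_i(t,v_{-i})\,dt\ \longrightarrow\ 0\qquad(M\to\infty).$$
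This ratio lies in $[0,1]$, and $\varepsilon M$ stays bounded. By bounded convergence, the third contribution also tends to $0$.

The auction's guarantee is therefore at most its revenue under $F$, which Section 4.1 bounds. ∎

## 6. Proof of Theorem 4

### 6.1 An auction with $J$ prices

Let $J\ge2$ and $Z>0$. Put
$$R=1+\frac{n}{2(J-1)},\qquad t_j=ZR^{\,j-J}\quad(j=1,\dots,J).$$
Draw $j$ uniformly from $\{1,\dots,J-1\}$. This is a geometric, equally weighted menu as in [14].

Break ties in a uniformly random order, and let $a=v_{(3)}$. If $v_{(1)}\ge a+t_j$, the highest bidder wins. Otherwise, each of the top two bidders wins with probability $1/2$.

Fix $j$ and a bidder $i$. Let $w\ge w'$ be the two highest competing bids.

- If $w<w'+t_j$, then $x_i$ rises from $0$ to $1/2$ at $w'$, and to $1$ at $w'+t_j$.
- If $w\ge w'+t_j$, then $x_i$ rises from $0$ to $1$ at $w$.

So the rule is monotone. Its prices are $w'$ and the $J-1$ numbers $\max\{w,w'+t_j\}$, so it has menu size $J$.

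For fixed $j$, the revenue is $a$ if neither of the top two bids reaches $a+t_j$. It is $a+t_j/2$ if exactly one does, and $v_{(2)}\ge a+t_j$ if both do. Hence
$$T(v)\ge a+\sum_{i=1,2}\psi(v_{(i)}-a),\qquad \psi(t)=\frac1{2(J-1)}\sum_{j<J:\ t_j\le t}t_j .$$
Since $\sum_{j\le l}t_j=(t_{l+1}-t_1)/(R-1)$, we have $\psi(t)\ge(\min\{t,Z\}-t_1)/n$ for all $t\ge0$. Also $\bar v\le a+\frac1n\sum_{i=1,2}(v_{(i)}-a)$. Therefore
$$T(v)\ \ge\ \bar v-\frac{2t_1}n-\frac1n\sum_{i=1,2}\big(v_{(i)}-a-Z\big)^+,\qquad t_1=O(Zn^{1-J}). \tag{10}$$
For $J=1$, the second-price auction satisfies (10) with $t_1=Z$, because its revenue is at least $a$.

For the support class, take $Z=\beta$. The last term of (10) vanishes, and the loss is $O(n^{-J})$.

For the variance class, use $(t-Z)^+\le t^2/(4Z)$ and
$$\sum_{i=1,2}(v_{(i)}-a)^2\ \le\ \frac1{n-2}\sum_{i\le2<j}(v_{(i)}-v_{(j)})^2\ \le\ 3nS^2 .$$
The loss is at most $O(Zn^{-J})+3\sigma^2/(4Z)$. Taking $Z=\sigma n^{J/2}$ makes it $O(n^{-J/2})$.

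### 6.2 The matching lower bound on the loss

Let $\Delta=\sigma(2n)^{-J/2}$ for the variance class, and $\Delta=(\beta-\mu)(2n)^{-J}$ for the support class. Take $n$ large enough that $\Delta\le\mu/2$, and put $a=\mu-\Delta$.

We show that every auction of menu size $J$ has loss at least $\Delta/2$. Consider the prices a bidder faces when all others bid $a$. By symmetry, we may take them to be the same for every bidder.

**Case 1: no price is at most $a$.** Then the revenue at $(a,\dots,a)$ is zero. Let all values equal $a$ with probability $1/2$, and all equal $\mu+\Delta$ otherwise. The marginals lie in $\mathcal F$. The expected revenue is at most $(\mu+\Delta)/2\le\mu-\Delta/2$.

**Case 2: some price is at most $a$.** Then at most $J-1$ prices exceed $a$. Put $d_l=n\Delta(2n)^l$ for $l=0,\dots,J-1$. The $J$ intervals $(a+d_l/(2n),\,a+d_l]$ are disjoint, so one of them contains no price. Fix its index $l$.

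With probability $n\Delta/d_l$, give one uniformly random bidder the value $a+d_l$ and all others the value $a$. Otherwise, give everyone the value $a$. Each marginal has mean $\mu$, variance at most $\Delta d_l\le\Delta^2(2n)^J$, and largest value at most $\mu+\Delta(2n)^J$. So it lies in $\mathcal F$.

The high bidder's allocation is constant on the price-free interval. By (1), he pays at most $a+d_l/(2n)$ per unit of allocation. Every other bidder pays at most $a$ per unit. The expected revenue is therefore at most
$$a+\frac{n\Delta}{d_l}\cdot\frac{d_l}{2n}=\mu-\frac\Delta2 .\qquad∎$$

## 7. Proof of Proposition 5

Fix $\lambda>1$. For the support class, choose it so that $e^{\lambda-1}\le\beta/\mu$. Put
$$\varepsilon=\frac{\lambda-1}{n^2},\qquad a=\frac{\mu}{1+\varepsilon(\lambda-1)} .$$
Let the values be independent. Each equals $a$ with probability $1-\varepsilon$, and is a copy of $aW_\lambda$ otherwise. The mean is $\mu$, the variance is $O(n^{-2})$, and the largest value is at most $\mu e^{\lambda-1}$. So this law lies in $\mathcal F$ for large $n$.

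By (9) with $\varphi=0$ and $r=a$, a bidder's expected payment conditional on $v_i>a$ is at most $a$. Bidders with values above $a$ therefore pay at most $n\varepsilon a$ in total, in expectation.

A bidder with value $a$ is a highest bidder only if all values equal $a$. Such bidders therefore pay at most $a(1-\varepsilon)^n$ in total, in expectation. The expected revenue is at most
$$a\big(n\varepsilon+(1-\varepsilon)^n\big)\ \le\ a\Big(1+\frac{n^2\varepsilon^2}2\Big)\ =\ \mu-\frac{a(\lambda-1)^2}{2n^2}.$$
Since $a\to\mu$, the claim follows. ∎

## 8. What remains open

Theorem 2 determines the optimal loss asymptotically, including its leading constant. For every $n\ge\max\{3,\ell\}$, it determines the loss within a factor of $2.5$ for the variance class and $5$ for the support class. It does not identify an exactly optimal auction at a fixed $n$. In particular, it leaves open whether $V_n^{\rm iid}=V_n^{\rm B}$ holds exactly for $n\ge3$. Theorem 1 also applies to bidders with different means, but we do not claim optimality in that case.

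## References

[1] J. Anunrojwong, S. R. Balseiro, O. Besbes. Robust auction design with support information. arXiv:2305.09065.

[2] N. Bachrach, Y.-C. Chen, I. Talgam-Cohen, X. Yang, W. Zhang. Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208, 2026.

[3] N. Bachrach, I. Talgam-Cohen. Distributional robustness: from pricing to auctions. *EC* 2022. arXiv:2205.09008.

[4] D. Bergemann, K. Schlag. Pricing without priors. *Journal of the European Economic Association*, 2008.

[5] V. Carrasco, V. Farinha Luz, N. Kos, M. Messner, P. Monteiro, H. Moreira. Optimal selling mechanisms under moment conditions. *Journal of Economic Theory*, 2018.

[6] E. Che. Distributionally robust optimal auction design under mean constraints. arXiv:1911.07103.

[7] T. S. G. van Eck, P. Kleer, J. S. H. van Leeuwaarden. Mean-variance finite-menu pricing. arXiv:2611.36348, 2026.

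[8] H. Fu, N. Immorlica, B. Lucier, P. Strack. Randomization beats second price as a prior-independent auction. *EC* 2015.

[9] J. D. Hartline, T. Roughgarden. Optimal mechanism design and money burning. *STOC* 2008.

[10] Ç. Koçyiğit, G. Iyengar, D. Kuhn, W. Wiesemann. Distributionally robust mechanism design. *Management Science*, 2020.

[11] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.

[12] A. Suzdaltsev. An optimal distributionally robust auction. arXiv:2006.05192.

[13] A. Suzdaltsev. Distributionally robust pricing in independent private value auctions. *Journal of Economic Theory*, 2022.

[14] S. Wang. The power of simple menus in robust selling mechanisms. *Management Science*, 2025.
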